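\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\title{An elementary proof of the spherical wave asymptotics\\
for relativistic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H=\sqrt{-\Delta}+V(x)$ on $\R^3$, with $V$ real and
$|V(x)|\le C\jb{x}^{-\sigma}$. Umeda proved that the generalized
eigenfunctions of $H$ are bounded and continuous if $\sigma>2$, and that for
$\sigma>3$ each of them is a plane wave plus a spherical wave, up to an explicit
remainder. We give a short, self-contained proof with the same hypotheses and
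the same remainders. The eigenfunctions are obtained from the Fredholm
alternative in $L^\infty$. No limiting absorption principle is assumed, and no
special functions, pseudodifferential operators or fractional integration
theorems are used.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the operator
\[
H=H_0+V(x),\qquad H_0=\sqrt{-\Delta},\qquad x\in\R^3 ,
\]
and its distorted plane waves
\begin{equation}\label{def}
\varphi^\pm(x,k)=e^{ix\cdot k}-\lim_{\mu\downarrow0}\,
\bigl[(H-|k|\pm i\mu)^{-1}\{V\varphi_0(\cdot,k)\}\bigr](x),
\qquad \varphi_0(x,k)=e^{ix\cdot k}.
\end{equation}
For $-\Delta+V$, the corresponding functions were studied by Ikebe
\cite{Ikebe}, who solved the Lippmann--Schwinger equation in the supremum norm
and read off from it the behavior at infinity. The relativistic case is due to
Umeda \cite{Umeda}. His main theorem says that if $V=O(|x|^{-\sigma})$ with
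$\sigma>3$, and $|k|>0$ is not an eigenvalue of $H$, then
\[
\varphi^\pm(x,k)=e^{ix\cdot k}
+f^\pm(|k|,\omega_x,\omega_k)\,\frac{e^{\mp i|k||x|}}{|x|}+o(|x|^{-1}),
\]
with a rate that depends on $\sigma$. The precise statement is
Theorem~\ref{thm:main} below, and our purpose is to prove it simply.

We first recall the existing arguments. In \cite{Umeda}, the limit in
(\ref{def}) is supplied by the limiting absorption principle of Ben-Artzi and
Nemirovsky \cite{BN}, which places $\varphi^\pm$ in a weighted $L^2$-space. The
free resolvent kernel is computed in terms of the sine and cosine integrals and
is cut into three terms, one of which is a Riesz potential. Boundedness is
then recovered by way of $L^6$, and continuity is checked term by term. This
approach was extended to odd dimensions by Wei \cite{Wei1} and to dimension two
by Umeda and Wei \cite{UW}. Wei \cite{Wei3} has recently treated even
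dimensions and simplified the proof of boundedness. That proof also starts from
\cite{BN}, and iterates the integral equation using the
Hardy--Littlewood--Sobolev inequality. For compactly supported perturbations,
Zilberberg, Cakoni and Vogelius \cite{ZCV} study a Lippmann--Schwinger equation
of Fredholm type in $L^2$ of a bounded set.

We return instead to Ikebe's scheme and work in $L^\infty$ from the start, so
that there is no boundedness left to recover. Three observations make this
short.

The first is the identity
\begin{equation}\label{pf}
\frac1{|\xi|-z}=\frac{2z}{|\xi|^2-z^2}+\frac1{|\xi|+z}.
\end{equation}
For $\re z>0$ the last term is the Fourier transform of an \emph{integrable}
function, so no Riesz potential appears. The separation of a Helmholtz part is
not new. A version with cut-offs is in \cite[Section 3]{Umeda}, and
decompositions of the Green's function of this kind are in \cite{HKSW} and
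\cite[Section 2]{ZCV}.

The second concerns the only delicate point of the Fredholm method, which is to
show that a bounded solution of the homogeneous equation lies in $L^2$. In
three dimensions the resolvent kernel is Lipschitz in $z$ up to the real axis,
uniformly for large $|x|$. Together with the energy identity for the resolvent,
this settles the point in a few lines (Lemma~\ref{lem:inj}), and replaces the
trace and division theorems of Agmon's method \cite{Agmon}. The idea is
adapted from an endpoint estimate of Goldberg and Schlag for $-\Delta$
\cite[Proposition 12]{GS}.

The third is that the far-field expansion follows from one pointwise inequality,
valid for all $x\ne0$ and $y\neq x$, and Newton's theorem on radial potentials.
This replaces the subdivision of the domain of integration in
\cite[Section 10]{Umeda}.

\medskip
{\bf Assumption.} The potential $V$ is real-valued and measurable, and
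\begin{equation}\label{V}
|V(x)|\le C\jb{x}^{-\sigma},\qquad \sigma>2 .
\end{equation}
The condition $\sigma>3$ is imposed only for the spherical wave.

\medskip
Section 2 describes the free resolvent kernel, and Section 3 estimates the
associated integral operator. Section 4 constructs $\varphi^\pm$, and
Section 5 gives their asymptotics. Two elementary integrals are placed in the
Appendix. Altogether we reprove Theorems 8.1, 8.2, 9.1, 10.1 and 10.2 of
\cite{Umeda}, the last being the main theorem. The results of \cite{Umeda} on
radiation conditions are neither used nor reproved. Apart from textbook
analysis, we quote only the two Fourier transforms in (\ref{FT}).

\medskip
{\bf Notation.} We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\omega_x=x/|x|$.
Integrals without limits are over $\R^3$. The norm of $L^p$ is $\|\cdot\|_p$,
the exponent conjugate to $p$ is $p^*$, and $L^{2,s}=\jb{x}^{-s}L^2$. The
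operators $H_0$ and $H$ are selfadjoint in $L^2$ with domain $H^1$, and their
resolvents are $R_0(z)$ and $R(z)$. With $\sigma_{\rm p}(H)$ the set of
eigenvalues of $H$, put
\[
\Lambda=(0,\infty)\setminus\sigma_{\rm p}(H),\qquad
\Omega=\{k\in\R^3 : |k|\in\Lambda\},\qquad
Q=\{z : \re z>0,\ \im z\ge0\}.
\]
Constants that depend on $z\in Q$ or on $k\in\Omega$ are always uniform on
compact subsets of $Q$ or $\Omega$. All decay rates are expressed through
\[
E_a(r)=\begin{cases}
r^{-a} & \text{if } 0<a<1,\\
r^{-1}\log(1+r) & \text{if } a=1,\\
r^{-1} & \text{if } a>1,
\end{cases}
\qquad r\ge1 .
\]
Note that $E_a(r)\ge r^{-1}\log2$.

\section{The integral kernel of the free resolvent}

In this section we turn (\ref{pf}) into a formula for the kernel of $R_0(z)$.
Let $P_t(x)=\pi^{-2}t\,(t^2+|x|^2)^{-2}$ be the Poisson kernel. For $t>0$ and
$\im z>0$ one has the classical formulae
\begin{equation}\label{FT}
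\int e^{-ix\cdot\xi}P_t(x)\,dx=e^{-t|\xi|},\qquad
\int e^{-ix\cdot\xi}\,\frac{e^{iz|x|}}{4\pi|x|}\,dx=\frac1{|\xi|^2-z^2}.
\end{equation}
For $z\in Q$ and $x\ne0$ define
\begin{equation}\label{g}
q_z(x)=\int_0^\infty e^{-tz}P_t(x)\,dt,\qquad
g_z(x)=\frac{z}{2\pi}\,\frac{e^{iz|x|}}{|x|}+q_z(x),
\end{equation}
and let $G_zf=g_z*f$.

\begin{lem}\label{lem:ker}
For $z\in Q$ we have
\begin{equation}\label{q}
|q_z(x)|\le C\min(|x|^{-2},|x|^{-4}),
\end{equation}
so that $q_z\in L^1$. For $\lambda>0$ and $0<\mu\le1$ we have
\begin{equation}\label{lip}
|g_{\lambda+i\mu}(x)-g_\lambda(x)|\le C\mu\,(1+|x|^{-1}).
\end{equation}
If $z\in Q$ and $\im z>0$, then $G_z=R_0(z)$ on $L^2$.
\end{lem}

{\it Proof.} The bound (\ref{q}) follows from
$\int_0^\infty P_t(x)\,dt=(2\pi^2|x|^2)^{-1}$ and
$P_t(x)\le\pi^{-2}t|x|^{-4}$. Since
$\int_0^\infty tP_t(x)\,dt=(4\pi|x|)^{-1}$, differentiation of (\ref{g}) gives
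\[
|\partial_zg_z(x)|\le\frac{|z|}{2\pi}+\frac{3}{4\pi|x|},
\]
and hence (\ref{lip}). By (\ref{FT}) and Fubini's theorem,
$\int e^{-ix\cdot\xi}q_z(x)\,dx=(|\xi|+z)^{-1}$. If $\im z>0$, then
$g_z\in L^1$, and (\ref{FT}) and (\ref{pf}) show that convolution with $g_z$
has the symbol $(|\xi|-z)^{-1}$. \fin

The function $q_1$ also gives a meaning to $\sqrt{-\Delta}\,u$ for bounded $u$.
Comparing symbols, we find
\[
H_0\psi=\psi-q_1*(\psi+\Delta\psi),\qquad\psi\in\mathcal S .
\]
Thus $H_0$ maps the Schwartz space $\mathcal S$ continuously into $L^1$. For
$u\in L^\infty$, the tempered distribution $\sqrt{-\Delta}\,u$ is then defined
by duality, as in \cite{Umeda}: it is $\psi\mapsto\int u\,H_0\psi\,dx$.

\section{Estimates on the integral operator}

We need two properties of $G_z$: how much decay it preserves, and the
compactness of its product with $V$.

\begin{lem}\label{lem:dec}
Let $z\in Q$, $\tau>2$ and $|f(y)|\le\jb{y}^{-\tau}$. Then
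\[
|q_z*f(x)|\le C\jb{x}^{-2},\qquad |G_zf(x)|\le C\,E_{\tau-2}(\jb{x}),
\]
with $C$ independent of $f$.
\end{lem}

{\it Proof.} We have $|q_z*f|\le\|q_z\|_1$, and by (\ref{newton})
\[
\int\frac{|f(y)|}{|x-y|}\,dy\le
\int\frac{\jb{y}^{-\tau}}{\max(|x|,|y|)}\,dy
\le\int\frac{\jb{y}^{-\tau}}{|y|}\,dy<\infty .
\]
So we may assume $|x|\ge1$. The region $|y|\ge|x|/2$ contributes at most
$4\jb{x}^{-2}\|q_z\|_1$ to $q_z*f(x)$. By (\ref{q}), the rest is at most
$C|x|^{-4}\int_{|y|\le|x|}|y|^{-2}dy\le C|x|^{-3}$. This proves the first bound.
Since $\sqrt2\max(|x|,|y|)\ge\max(\jb{x},\jb{y})$, the middle integral above is
at most
\[
\sqrt2\int\min\Bigl(1,\frac{\jb{y}}{\jb{x}}\Bigr)\jb{y}^{-\tau-1}dy
\le C\,E_{\tau-2}(\jb{x}),
\]
by (\ref{rate}) with $m=1$. In view of (\ref{g}), the second bound follows. \fin

\begin{lem}\label{lem:cpt}
For $z\in Q$, the operator $T_zu=G_z(Vu)$ is compact on $L^\infty$, and its
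range consists of continuous functions. The map $z\mapsto T_z$ is continuous on
$Q$ in operator norm.
\end{lem}

{\it Proof.} Since $\sigma>2$, there is a finite $p>3$ with $V\in L^{p^*}$.
Write $g_z=g_z^0+g_z^\infty$, where $g^0_z$ is the restriction of $g_z$ to the
unit ball. Then $|g_z^0|\le C|x|^{-2}$ and $|g_z^\infty|\le C\jb{x}^{-1}$. By
dominated convergence, $g_z^0\in L^1$ and $g_z^\infty\in L^p$ depend
continuously on $z$. H\"older's inequality gives
\[
\|(h^0+h^\infty)*(Vu)\|_\infty\le
\bigl(\|h^0\|_1\|V\|_\infty+\|h^\infty\|_p\|V\|_{p^*}\bigr)\|u\|_\infty
\]
for all $h^0\in L^1$ and $h^\infty\in L^p$. So $T_z$ is bounded and norm
continuous. Translation is continuous in $L^1$ and in $L^p$, so the same
inequality shows that the functions $T_zu$ with $\|u\|_\infty\le1$ are
equicontinuous. They tend to zero uniformly at infinity by
Lemma~\ref{lem:dec}. The Arzel\`a--Ascoli theorem gives compactness. \fin

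\section{Generalized eigenfunctions}

This section contains the construction of $\varphi^\pm$. For $\lambda>0$ put
$g^+_\lambda=g_\lambda$ and $g^-_\lambda=\overline{g_\lambda}$.

\begin{thm}\label{thm:gef}
Let $\sigma>2$. For every $k\in\Omega$, the limit in {\rm(\ref{def})} exists
uniformly in $x\in\R^3$. Moreover:
\begin{description}
\item[\rm(i)] $\varphi^\pm(\cdot,k)$ is the only bounded solution of the
Lippmann--Schwinger equation
\begin{equation}\label{LS}
\varphi=\varphi_0(\cdot,k)-g^\mp_{|k|}*(V\varphi).
\end{equation}
\item[\rm(ii)] $\varphi^\pm$ is continuous on $\R^3\times\Omega$, and bounded on
$\R^3\times K$ for each compact set $K\subset\Omega$.
\item[\rm(iii)] $(\sqrt{-\Delta}+V)\varphi^\pm(\cdot,k)=|k|\varphi^\pm(\cdot,k)$
in $\mathcal S'$.
\end{description}
\end{thm}

In \cite{Umeda} the limit in (\ref{def}) is taken in a weighted Sobolev space.
Both kinds of convergence imply convergence in $L^2_{\rm loc}$, so our
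$\varphi^\pm$ are the same functions as those of \cite{Umeda}.

The theorem rests on the next lemma.

\begin{lem}\label{lem:inj}
If $\lambda\in\Lambda$, then $I+T_\lambda$ has a bounded inverse on $L^\infty$.
\end{lem}

{\it Proof.} By Lemma~\ref{lem:cpt} and the Fredholm alternative, it is enough to
prove injectivity. Let $u\in L^\infty$ satisfy $u=-G_\lambda f$, where $f=Vu$.

We claim that $f\in L^1\cap L^\infty$. For $\sigma>3$ this is obvious. In
general, suppose that $|f|\le C\jb{x}^{-\tau}$ with $2<\tau\le3$.
Lemma~\ref{lem:dec} gives $|u|\le C\jb{x}^{2-\tau}\log(1+\jb{x})$, so the bound
on $f$ holds with $\tau+(\sigma-2)/2$ in place of $\tau$. Starting from
$\tau=\sigma$, we reach an exponent larger than $3$ in finitely many steps.

For $0<\mu\le1$ put $u_\mu=-G_{\lambda+i\mu}f$. By Lemma~\ref{lem:ker} and the
claim, $u_\mu\in H^1$ and
\begin{equation}\label{umu}
(H_0-\lambda-i\mu)u_\mu=-f,\qquad \|u_\mu-u\|_\infty\le C\mu .
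\end{equation}
Multiply the equation by $\overline{u_\mu}$, integrate, and take imaginary parts.
Because $f\overline u=V|u|^2$ is real, we get
\[
\mu\|u_\mu\|_2^2=\im\int f\,\overline{u_\mu}\,dx
=\im\int f\,\overline{(u_\mu-u)}\,dx\le C\mu\|f\|_1 .
\]
Thus $u_\mu$ is bounded in $L^2$. As $u_\mu\to u$ uniformly, it follows that
$u\in L^2$ and $u_\mu\to u$ weakly in $L^2$. Then (\ref{umu}) shows that
$H_0u_\mu\to\lambda u-f$ weakly. The graph of $H_0$ is a closed subspace, hence
weakly closed. So $u\in H^1$ and $Hu=\lambda u$. Since $\lambda$ is not an
eigenvalue, $u=0$. \fin

{\bf Proof of Theorem \ref{thm:gef}.} The operator $H$ commutes with complex
conjugation. So it suffices to treat $\varphi^-$, after which
\begin{equation}\label{conj}
\varphi^+(x,k)=\overline{\varphi^-(x,-k)} .
\end{equation}
Fix $k\in\Omega$, and write $\lambda=|k|$ and $\varphi_0=\varphi_0(\cdot,k)$. By
Lemmas~\ref{lem:cpt} and~\ref{lem:inj}, $(I+T_z)^{-1}$ exists and is norm
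continuous for $z\in Q$ near $\lambda$. For these $z$ define
\[
u_z=(I+T_z)^{-1}\varphi_0,\qquad w_z=\varphi_0-u_z=G_z(Vu_z).
\]
Suppose that $\im z>0$. Since $Vu_z\in L^2$, we have $w_z\in H^1$ and
$(H_0-z)w_z=V\varphi_0-Vw_z$. In other words,
\begin{equation}\label{w}
w_z=R(z)V\varphi_0 .
\end{equation}
As $w_z\to w_\lambda$ uniformly when $z\to\lambda$, the limit in (\ref{def})
exists and
\[
\varphi^-(\cdot,k)=(I+T_{|k|})^{-1}\varphi_0(\cdot,k).
\]
This proves (i), and also the bound in (ii).

For the continuity, write
\[
\varphi^-(\cdot,k)-\varphi_0(\cdot,k)
=-(I+T_{|k|})^{-1}T_{|k|}\varphi_0(\cdot,k).
\]
If $0<\delta<\min(1,\sigma-2)$, then
$|V(y)|\,|e^{iy\cdot k}-e^{iy\cdot k'}|\le C|k-k'|^\delta\jb{y}^{\delta-\sigma}$.
Lemmas~\ref{lem:dec} and~\ref{lem:cpt} therefore show that the right-hand side
is continuous in $k$ with values in $L^\infty$. For each $k$ it equals
$-T_{|k|}\varphi^-(\cdot,k)$, which is continuous in $x$. This proves (ii).

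Finally, let $\psi\in\mathcal S$, and recall that $H_0\psi\in L^1$. Evaluating its
Fourier transform at $-k$ gives
$\int\varphi_0\,(H-\lambda)\psi\,dx=\int V\varphi_0\psi\,dx$. By (\ref{w}),
$\int w_z\,(H-z)\psi\,dx$ has the same value when $\im z>0$. Let $z\to\lambda$
and subtract. We obtain $\int\varphi^-(x,k)\,(H-\lambda)\psi\,dx=0$, which is
(iii). \fin

{\it Remark.} Uniqueness for (\ref{LS}) holds in the larger spaces $L^{2,-s}$,
$3/2<s<\sigma-1/2$, used in \cite[Theorem 8.2]{Umeda}, because every solution
$\varphi$ in such a space is bounded. To see this we may take the kernel to be
$g_\lambda$. H\"older's inequality gives
$V\varphi\in L^{2,\sigma-s}\subset L^2\cap L^{p^*}$ for some $p>3$. Hence
$\varphi+g^0_\lambda*(V\varphi)$ is bounded. Since $g_\lambda^0\in L^{6/5}$,
convolution with it maps $L^2$ to $L^3$, $L^3$ to $L^6$, and $L^6$ to $L^\infty$,
by Young's inequality. As $V\in L^2\cap L^\infty$, we get in turn
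$V\varphi\in L^3$, $V\varphi\in L^6$ and $\varphi\in L^\infty$.

\section{Asymptotic behavior of the generalized eigenfunctions}

We now compare $\varphi^\pm$ first with the plane wave, and then with the sum of
the plane wave and a spherical wave.

\begin{thm}\label{thm:plane}
Let $\sigma>2$ and $k\in\Omega$. Then
\[
|\varphi^\pm(x,k)-e^{ix\cdot k}|\le C\,E_{\sigma-2}(\jb{x}),\qquad x\in\R^3,
\]
with $C$ uniform for $k$ in compact subsets of $\Omega$.
\end{thm}

{\it Proof.} Theorem~\ref{thm:gef}(ii) gives
$|V(y)\varphi^-(y,k)|\le C\jb{y}^{-\sigma}$. Apply Lemma~\ref{lem:dec} to
(\ref{LS}), and use (\ref{conj}) for $\varphi^+$. \fin

\begin{thm}\label{thm:main}
Let $\sigma>3$ and $k\in\Omega$, and put
\[
f^\pm(\lambda,\omega_x,\omega_k)=-\frac{\lambda}{2\pi}
\int e^{\pm i\lambda\omega_x\cdot y}\,V(y)\,\varphi^\pm(y,\lambda\omega_k)\,dy .
\]
Then, for $|x|\ge1$,
\begin{multline*}
\Bigl|\varphi^\pm(x,k)-e^{ix\cdot k}
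-\frac{e^{\mp i|k||x|}}{|x|}\,f^\pm(|k|,\omega_x,\omega_k)\Bigr|\\
\le C\begin{cases}
|x|^{-(\sigma-1)/2} & \text{if } 3<\sigma<5,\\
|x|^{-2}\log(1+|x|) & \text{if } \sigma=5,\\
|x|^{-2} & \text{if } \sigma>5,
\end{cases}
\end{multline*}
with $C$ uniform for $k$ in compact subsets of $\Omega$.
\end{thm}

The three cases on the right make up the function
$|x|^{-1}E_{(\sigma-3)/2}(|x|)$. One lemma suffices for the proof.

\begin{lem}\label{lem:far}
Let $\sigma>3$, $\lambda>0$ and $|f(y)|\le\jb{y}^{-\sigma}$. If $r=|x|\ge1$ and
$\omega=x/r$, then
\[
\Bigl|\int\Bigl(\frac{e^{i\lambda|x-y|}}{|x-y|}
-\frac{e^{i\lambda(r-\omega\cdot y)}}{r}\Bigr)f(y)\,dy\Bigr|
\le C(1+\lambda)\,\frac{E_{(\sigma-3)/2}(r)}{r},
\]
where $C$ depends only on $\sigma$.
\end{lem}

{\it Proof.} Put $d=|x-y|$. The Schwarz inequality and $2rd\le r^2+d^2$ give, for
every $y$,
\[
r-\omega\cdot y=\omega\cdot(x-y)\le d\le\frac{r^2+d^2}{2r}
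=r-\omega\cdot y+\frac{|y|^2}{2r}.
\]
Also $|d-r|\le|y|$. Therefore
\[
\Bigl|\frac{e^{i\lambda d}}{d}-\frac{e^{i\lambda(r-\omega\cdot y)}}{r}\Bigr|
\le\frac1r\Bigl\{\frac{|y|}{|x-y|}
+\min\Bigl(2,\frac{\lambda|y|^2}{2r}\Bigr)\Bigr\}.
\]
Multiply by $\jb{y}^{-\sigma}$ and integrate. By (\ref{newton}), the first term
in braces may be replaced under the integral by $\min(1,|y|/r)$. Both terms are
then at most $(2+\lambda)\min(1,\jb{y}^2/r)$. Now apply (\ref{rate}) with $m=2$
and $a=(\sigma-3)/2$. \fin

{\bf Proof of Theorem \ref{thm:main}.} Let $\lambda=|k|$ and
$f=V\varphi^-(\cdot,k)$. By Theorem~\ref{thm:gef}(ii),
$|f(y)|\le C\jb{y}^{-\sigma}$. By (\ref{LS}) and (\ref{g}),
\[
\varphi^-(x,k)-e^{ix\cdot k}
=-\frac{\lambda}{2\pi}\int\frac{e^{i\lambda|x-y|}}{|x-y|}\,f(y)\,dy
-q_\lambda*f(x).
\]
By Lemma~\ref{lem:far}, the first term on the right differs from
$|x|^{-1}e^{i\lambda|x|}f^-(\lambda,\omega_x,\omega_k)$ by at most
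$C|x|^{-1}E_{(\sigma-3)/2}(|x|)$. By Lemma~\ref{lem:dec}, the second term is at
most $C|x|^{-2}$ in absolute value, which is within the same bound. All constants
are uniform for $k$ in compact subsets of $\Omega$. The statement for $\varphi^+$
follows from (\ref{conj}), which also gives
$f^+(\lambda,\omega_x,\omega_k)=\overline{f^-(\lambda,\omega_x,-\omega_k)}$.
\fin

\appendix
\section{Appendix}

We record the two integrals used above. The first is Newton's theorem.

\begin{lem}
If $h\ge0$ is radial and measurable, then
\begin{equation}\label{newton}
\int\frac{h(y)}{|x-y|}\,dy=\int\frac{h(y)}{\max(|x|,|y|)}\,dy .
\end{equation}
If $a,m>0$ and $r\ge1$, then
\begin{equation}\label{rate}
\int\min\Bigl(1,\frac{\jb{y}^m}{r}\Bigr)\jb{y}^{-3-ma}\,dy\le C_{a,m}\,E_a(r).
\end{equation}
\end{lem}

{\it Proof.} The mean of $|x-y|^{-1}$ over the sphere $|y|=\rho$ is
\[
\frac12\int_{-1}^1(|x|^2+\rho^2-2|x|\rho t)^{-1/2}dt=\frac1{\max(|x|,\rho)},
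\]
which gives (\ref{newton}). For (\ref{rate}), use polar coordinates, the
inequality $\rho^2d\rho\le\jb{\rho}^2d\jb{\rho}$, and the substitution
$t=\jb{\rho}^m$. The integral is at most $4\pi/m$ times
\[
\int_1^\infty\min\Bigl(1,\frac tr\Bigr)\frac{dt}{t^{1+a}}
=\frac1r\int_1^r\frac{dt}{t^a}+\frac{r^{-a}}{a}\le C_a\,E_a(r).
\]
\fin

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2} (1975),
151--218.

\bibitem{BN} M. Ben-Artzi and J. Nemirovsky, Remarks on relativistic
Schr\"odinger operators and their extensions, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf 67} (1997), 29--39.

\bibitem{GS} M. Goldberg and W. Schlag, A limiting absorption principle for the
three-dimensional Schr\"odinger equation with $L^p$ potentials,
arXiv:math/0312319.

\bibitem{HKSW} E. O. Hiltunen, J. Kraisler, J. C. Schotland and M. I. Weinstein,
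Nonlocal PDEs and quantum optics: bound states and resonances,
arXiv:2306.10431.

\bibitem{Ikebe} T. Ikebe, Eigenfunction expansions associated with the
Schroedinger operators and their applications to scattering theory, Arch.
Rational Mech. Anal. {\bf 5} (1960), 1--34.

\bibitem{Umeda} T. Umeda, Generalized eigenfunctions of relativistic
Schr\"odinger operators I, arXiv:math/0310090; Electron. J. Differential
Equations (2006). Section and theorem numbers refer to the 2003 preprint.

\bibitem{UW} T. Umeda and D. Wei, Generalized eigenfunctions of relativistic
Schr\"odinger operators in two dimensions, arXiv:0808.3450.

\bibitem{Wei1} D. Wei, Completeness of the generalized eigenfunctions for
relativistic Schr\"odinger operators I, Osaka J. Math. {\bf 44} (2007),
851--881.

\bibitem{Wei3} D. Wei, Completeness of the generalized eigenfunctions for
relativistic Schr\"odinger operators III: the even-dimensional case,
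arXiv:2611.39886.

\bibitem{ZCV} D. Zilberberg, F. Cakoni and M. S. Vogelius, Limiting absorption
principle and radiation condition for the fractional Helmholtz equation,
arXiv:2602.18387.

\end{thebibliography}

\end{document}
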